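\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Magnetization reversal, disorder, and long-lived order in the
irreversible growth of magnetic Eden films: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The magnetic Eden model on $(d+1)$-dimensional strips of width $L$, so far
known from simulations, is treated rigorously, with overhangs and holes
retained. Let $l_D$ be the length over which a film grown at temperature $T$
loses half of the magnetization of its seed. For $d\ge2$, low $T$, and widths
up to $e^{1/((2d+1)T)}$, it is proved that $\ln l_D$ is of exact order
$L+1/T$. At every temperature and in every dimension, $\ln l_D$ grows at most
linearly with $L$. In wider films, including the thermodynamic limit,
low-temperature order is shown to survive over the doubly exponential length
$\exp(e^{c/T})$ for $d\ge2$, and over the super-Arrhenius length
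$\exp(c/T^2)$ for $d=1$. Finally, a disordered phase is established for
$T\ge10(d+1)$. The length $l_D$ had been proposed as the analogue of the
ergodic time of the $d$-dimensional Ising model. The two quantities turn out
to obey different laws in every dimension. Whether an infinitely wide film
stays ordered forever is not decided.
\end{abstract}

\section{Introduction}

A film whose particles cannot rearrange after deposition keeps a record of its
own growth. Its magnetic order is decided by the kinetics of a moving front,
and the methods of equilibrium statistical mechanics do not apply directly.
A simple model of this situation is the magnetic Eden model (MEM) of Ausloos,
Vandewalle, and Cloots \cite{mem}, in which frozen Ising spins are attached
to the perimeter of an aggregate with Boltzmann weights.

Candia and Albano simulated the MEM on $(d+1)$-dimensional strips
\cite{source,jap,pre}. At low temperatures they found long domains of
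alternating sign, whose length $l_D$ far exceeds the width $L$. Their data
indicate no transition for $d=1$ and a continuous one at $T_c=0.69\pm0.01$ for
$d=2$. They conjectured a correspondence with the $d$-dimensional Ising model
for all $d$, and regarded $l_D$ as the counterpart of the Ising ergodic time.
Later work on temperature gradients and periodic fields is also numerical
\cite{grad,per}. The review \cite{rev} calls for analytical results and lists
only one, for the one-dimensional chain. We know of no published bound on
$l_D$, nor of a proof of order or disorder, for these strips.

The purpose of this work is to supply such results. We replace the observation
$l_D\gg L$ by a two-sided law, Eq.~(\ref{narrow}), and by an upper bound valid
at all temperatures, Eq.~(\ref{all}). Uniformly in the width, we prove
disorder at high temperatures, Eq.~(\ref{high}), and extremely long-lived
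order at low temperatures, Eq.~(\ref{wide}). We neither prove nor disprove the
existence of a critical point for $d=2$.

The difficulty is that the spins and the rough front act on each other, a
coupling studied in other models by simulation and field theory
\cite{kot,dk}. Our low-temperature arguments borrow the rectangle estimates
of bootstrap percolation \cite{al} and the face-by-face growth of
nucleation-and-growth models \cite{ds,cm}. They also use the idea that
two-neighbor growth can bypass obstacles in three or more dimensions
\cite{gh}. Those models have one growing species. In the MEM the front creates
its own obstacles, and they grow by the same rules as the majority phase.
Long memory due to the erosion of small domains has recently been discussed
for driven spin chains \cite{sl}.

Section 2 defines the model and collects the tools. Section 3 treats the
magnetization reversal, Section 4 treats order and disorder in arbitrarily
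wide films, and Section 5 contains the conclusions.

\section{The model and the analytical method}

The lattice is $\mathbb Z_L^d\times\{0,1,\dots\}$, with $L\ge3$ and periodic
transverse boundaries. The last coordinate labels the \emph{layers}, and
$\mathbf e$ is the unit vector along it. The seed is layer $0$, filled with up
spins. Each bond between occupied nearest neighbors has energy $-S_xS_y$, and
$k_B=1$. We write
\[
D=d+1,\qquad q=2D,\qquad a=e^{1/T}.
\]
Constants $c,C,T_0>0$ depend only on $d$ and may change from line to line.

A \emph{perimeter} site is an empty site with an occupied neighbor. Let $h_x$
be the sum of the spins adjacent to $x$. A perimeter site $x$ receives the
spin $s=\pm1$ at rate
\begin{equation}
e^{-\Delta E/T}=a^{sh_x}.\label{rate}
\end{equation}
The sequence of depositions of this continuous-time process is exactly the MEM
of \cite{source}. Each perimeter site fills at rate at least $2$, so every
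site acquires a final spin $S_x$. We define
\begin{equation}
m_k=L^{-d}\sum_{x\in\text{layer }k}S_x,\qquad
l_D=\min\{k:\langle m_k\rangle\le1/2\}.
\end{equation}
Thus $l_D$ is measured from the seed, whereas the simulations average over
successive domains.

Let $H(t)$ be the highest layer containing a spin. A site above it has at most
one occupied neighbor, so $H$ increases at rate at most $2aL^d$. An empty site
with an up neighbor and no down neighbor turns up at rate at least $a$. If it
has two or more up neighbors and no down neighbor, the rate is at least $a^2$,
and we call the site \emph{fast}.

Two standard comparisons with a Poisson process will be used, starting from
stopping times. Suppose that certain steps occur at rate at least $r$ whenever
the film is in a given class of states. The time $t_N$ spent in that class
before the $N$th step satisfies
\begin{equation}
P(t_N>2N/r)\le(2/e)^N.\label{gam}
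\end{equation}
If instead a counter increases at rate at most $r$ while it is below $N$, then
\begin{equation}
P(\text{it reaches $N$ within time $t$})\le(rt)^N/N!\le(ert/N)^N.\label{poi}
\end{equation}

To compare two films we use a graphical construction \cite{har}. Each site
carries Poisson marks $(s,u)$, with $s=\pm1$ and $0\le u\le a^q$, of unit
intensity in $u$ and in time. A mark deposits $s$ if its site is on the
perimeter and $u\le a^{sh_x}$. A \emph{chain} is a self-avoiding path whose
sites carry marks at increasing times. Put $\delta=1/(24qa^q)$. Counting paths
shows that a chain of $Z$ sites starts (or ends) at a given site, within a time
interval of length $2Z\delta$, with probability at most
\begin{equation}
q^Z(2a^q\cdot2Z\delta)^Z/Z!\le(e/6)^Z\le2^{-Z}.\label{chain}
\end{equation}
When two films use the same marks, a site can begin to differ only at a mark,
and only if a neighbor already differs. Hence differences travel along chains,
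and so does the occupied set.

The last tool controls the down spins. A \emph{cluster} is a connected
component of down spins. Its \emph{box} is the product of its projections on
the $D$ axes, and its \emph{size} is the largest number of points in a
projection. A down spin is a \emph{nucleus} if, when deposited, either it has
no down neighbor, or it has exactly one and lies outside the box of that
neighbor's cluster. Nuclei of the first kind are \emph{spontaneous}. The
oldest spin of any cluster is a spontaneous nucleus.

Let $U$ be a finite region that has no down spin at some stopping time. From
then on, the \emph{counter of $U$} counts the spontaneous nuclei in $U$ and
the nuclei attached to clusters that are contained in $U$ at that moment. If a
cluster is contained in $U$, all its nuclei have been counted.

\medskip\noindent\textbf{Lemma 1.} \emph{A cluster with $\nu<L/2$ nuclei has
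size at most $2\nu-1$. When the counter of $U$ equals $\nu<L/2$, it increases
at rate at most}
\begin{equation}
|U|/a+qa(2\nu)^d,\label{count}
\end{equation}
\emph{where the first term bounds the rate of spontaneous nuclei.}

\medskip\noindent\emph{Proof.} Fix an axis, and let $p$ be one plus the number
of points in the projection of a cluster. We check $p\le2\nu$ by induction on
depositions. An isolated spin has $p=2$ and $\nu=1$. If a spin joins two or
more clusters, the new $p$ is at most the sum of the old ones. If it joins a
single cluster, $p$ changes only when the coordinate of the spin is new, and
then it grows by one. In that case the down neighbors of the spin lie along
the chosen axis. If there is one, the spin is a nucleus. If there are two, the
projection, being connected, already runs round the torus. This means $p=L$,
contrary to $p\le2\nu<L$.

A spontaneous nucleus appears at rate at most $1/a$ per site. Any other
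nucleus appears at rate at most $a$ per site, next to one of the $q$ faces of
a box. Since $\sum_i(2\nu_i)^d\le(2\sum_i\nu_i)^d$, Eq.~(\ref{count}) follows.
$\square$

\section{Spontaneous magnetization reversal of magnetic Eden films}

To reverse an Ising ferromagnet of side $L$ in $d\ge2$ dimensions, an
interface must be created across the sample. At low temperatures the ergodic
time therefore behaves as $\ln t_{erg}\sim L^{d-1}/T$ (see e.g.\ \cite{tho}).
A growing film has a cheaper route, because a thin protrusion can outrun the
front and then cover it.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $d\ge1$ and $T>0$ there
is a finite $C(T)$ such that, for all $L$,}
\begin{equation}
\ln l_D\le C(T)\,L.\label{all}
\end{equation}
\emph{If $d\ge2$, $T\le T_0$, and $L\le L_T\equiv e^{1/((2d+1)T)}$, then}
\begin{equation}
c\left(L+\frac1T\right)\le\ln l_D\le CL+\frac2T,\label{narrow}
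\end{equation}
\emph{with $c$ and $C$ independent of $T$.}

\medskip
For the upper bounds, call a configuration a \emph{record} if its top layer
holds exactly one spin, the seed spins being arbitrary. The film is a record
each time $H$ increases. Let $F(j)\le1$ be the supremum of
$|\langle m_{k+j}\rangle|$ over all $k$ and all initial records with top layer
$k$. Then $|\langle m_{j+1}\rangle|\le F(j)$ for the film grown from the seed.

\medskip\noindent\emph{Proof of Eq.~(\ref{all}).} Take a record $\omega$ with
top site $x$ in layer $k$. Grow two films, from $\omega$ and from $-\omega$,
with the same marks. Call a mark \emph{forcing} if $s=+1$ and $u\le a^{-q}$.
Such a mark is accepted at any perimeter site. Put
$K=\lceil20dLa^q/\delta\rceil$. For $1\le j\le K$, call the forcing marks at
$x+j\mathbf e$ during $((j-1)\delta,j\delta]$ \emph{special}. All other marks
are \emph{ordinary}. Consider three events.

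\emph{(i)} Each site $x+j\mathbf e$, $1\le j\le K$, has a special mark.

\emph{(ii)} During $(K\delta,2K\delta]$, every other site of layer $k+K$ is
reached by a chain of forcing marks that starts next to $x+K\mathbf e$.

\emph{(iii)} During $[0,2K\delta]$, no chain of $K$ ordinary marks starts in
layer $k+1$ or in layer $k+K+1$.

By Eq.~(\ref{gam}), applied along shortest paths, (ii) fails with probability
at most $L^d(2/e)^{10dL}\le1/4$. By Eq.~(\ref{chain}), (iii) fails with
probability at most $2L^d2^{-K}\le1/4$. Both depend only on ordinary marks, so
the three events occur together with probability at least
\[
p=\tfrac12\bigl(1-e^{-\delta a^{-q}}\bigr)^K\ge e^{-C(T)L}.
\]

On (i), the site $x+j\mathbf e$ is occupied in both films by time $j\delta$.
A special mark at a site that is empty in both films is therefore accepted in
both, and creates no difference. Differences thus travel only along ordinary
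marks. At time $2K\delta$, by (iii), the films agree in all layers from $k+K$
upward and have not reached layer $k+2K$. By (ii), layer $k+K$ is full. A full
layer screens everything below it, so the films agree above it forever.

Now stop each film when it first reaches layer $k+2K$. The two conditional
means of $m_{k+2K+j}$ coincide with probability at least $p$, and always
differ by at most $2F(j)$. The unconditional means are opposite, by symmetry.
Hence $F(j+2K)\le(1-p)F(j)$, and $l_D\le1+2K\lceil1/p\rceil$. $\square$

\medskip\noindent\emph{Proof of the upper bound in Eq.~(\ref{narrow}).} Start
from a record with top site $x$ in layer $k$, and fix a sign $s$. With
probability at least $1/(2a^2L^d)$, the first deposition in layer $k+1$ puts
$s$ at $x+\mathbf e$.

We then build a box $X$ of spins $s$. The first stage fills the site
$x+2\mathbf e$, which becomes $X$. Each later stage adds a face $B$ to $X$,
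cycling through the $D$ positive directions, until $X$ consists of the layers
$k+2,\dots,k+L+1$. A \emph{disturbance} is a deposition of $-s$ above layer
$k$, or any deposition above the top layer of $X\cup B$. Until one occurs,
their total rate is at most
\[
aL^d+L^{d+1}/a+2aL^d\le4aL^d.
\]
The three terms come from layer $k+1$, the layers of $X\cup B$, and the layer
above them.

Meanwhile no site of $B$ has a neighbor $-s$. If $B$ is empty, it receives a
spin $s$ at rate at least $a|B|$. If it is partly filled, one of its empty
sites has two neighbors $s$ and fills at rate at least $a^2$. A stage is
therefore completed without disturbance with probability at least
\[
\frac{|B|}{5L^d}\,\exp(-4|B|L^d/a).
\]
Passing from side $j$ to side $j+1$ takes $D$ faces with $|B|\ge j^d$.
Moreover $\sum|B|=L^{d+1}$, $L^{2d+1}\le a$, and $L!/L^L\ge e^{-L}$. The
product over all stages is thus at least $e^{-CL}$.

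Hence, for each sign $s$, with probability at least $p=a^{-2}e^{-CL}$ the film
reaches a state whose top layer is $k+L+1$ and is full of spins $s$. These two
events are disjoint, and the growth that follows them is related by spin
reversal. Cancelling a weight $p$ from each gives
$F(j+L+2)\le(1-2p)F(j)$. Therefore $l_D\le a^2e^{CL}$. $\square$

\medskip\noindent\emph{Proof of the lower bound in Eq.~(\ref{narrow}).}
Suppose that the top layer is entirely up. The first spin above it is down
with probability at most $a^{-2}$. If it is up, the new layer has a fast site
until it is complete, while depositions of a down spin in it, or of any spin
above it, have total rate at most $3aL^d$. So the same flat situation recurs
one layer higher, except with probability $4L^{2d}/a$. This gives
$l_D\ge a/(20L^{2d})\ge L_T/20$, and hence $\ln l_D\ge c/T$. It remains to
prove $\ln l_D\ge cL$ for $L$ larger than a constant.

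Fix a small $\epsilon>0$ depending only on $d$. Put
\[
\tau=10L^{1-d}/a,\qquad t_i=i\tau,\qquad H_i=H(t_i),
\]
with $t_{-1}=H_{-1}=f_{-1}=0$. Let $U_i$ consist of the $160L$ layers above
$H_i$, and start its counter at $t_i$. We define three events.

$A_i$: $H_{i+1}-H_i\le80L$.

$B_i$: the counter of $U_i$ is below $\epsilon L$ at time $t_{i+2}$.

$C_i$: at time $t_{i+1}$ some layer $f_i>H_i$ is entirely up, and each layer
between $f_{i-1}$ and $f_i$ has at least $0.9L^d$ up spins.

Since $2aL^d\tau=20L$, Eq.~(\ref{poi}) shows that $A_i$ fails with probability
at most $e^{-cL}$. The same holds for $B_i$, because Eq.~(\ref{count}) gives
\[
rt\le3200L^2/a^2+20q(2\epsilon)^dL\le\epsilon L/4.
\]
Here we used $d\ge2$.

Assume $A_{i-1}$ and $C_{i-1}$ (no assumption is needed for $i=0$), and write
$f=f_{i-1}$, so that $H_{i-1}\le f\le H_i$. Follow the film from $t_i$ to
$t_{i+1}$, stopping earlier if $C_i$ is achieved or if $A_i$ or $B_{i-1}$ is
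violated. During this period all clusters above layer $f$ lie in $U_{i-1}$.

Call a value of a coordinate \emph{bad} if it is within distance one of the
corresponding coordinate of a down spin above $f$, and \emph{good} otherwise.
By Lemma 1, each axis has at most $3\epsilon L$ bad values. A site above $f$
with at least one good coordinate is not down and has no down neighbor.

Let $G\subset\mathbb Z_L^d$ be the set of transverse positions with at least
one good coordinate. It can only shrink with time, and $|G|\ge0.9L^d$. It is a
union of coordinate hyperplanes of all $d\ge2$ orientations, so it is
connected. Let $k_*$ be the lowest layer above $f$ for which $G\times\{k_*\}$
is not entirely up. It can only increase with time.

Call the film \emph{stalled} if the layers $f<k\le H_i+L$ contain no fast
site. A stalled film that has not achieved $C_i$ has three properties.

\emph{(i)} Every good layer in this range and below $k_*$ is entirely up.
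Indeed, it contains two crossing up hyperplanes, and repeatedly adding sites
with two up neighbors fills it. As some layer in $(H_i,H_i+L]$ is good, it
follows that $k_*\le H_i+L$.

\emph{(ii)} The set $G\times\{k_*\}$ is unoccupied. Otherwise, by
connectedness, one of its empty sites would have an up neighbor beside it and
another below it. This set therefore receives an up spin at rate at least
$aL^d/2$. We call such a deposition a \emph{slow step}.

\emph{(iii)} If $k_*\le H_i$, then $k_*$ or $k_*-1$ is bad. Otherwise layer
$k_*-1$ is entirely up. Layer $k_*$ contains a spin, since the film is
connected and reaches $H_i$, and that spin is up. With no fast site, layer
$k_*$ would then be entirely up.

By (i) and (iii), slow steps occur at no more than $L+6\epsilon L$ values of
$k_*$. By (ii), $G$ must shrink between two slow steps with the same $k_*$,
and it does so at most $3d\epsilon L$ times. There are thus fewer than $2L$
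slow steps. By Eq.~(\ref{gam}), the stalled time is at most $8L^{1-d}/a$,
except with probability $e^{-cL}$.

The layers considered have at most $81L^{d+1}$ sites. With the same kind of
exception, the time spent unstalled is at most $162L^{d+1}/a^2\le L^{1-d}/a$.
The two times add up to less than $\tau$. So the probability that
$A_{i-1},A_i,B_{i-1},C_{i-1}$ hold while $C_i$ fails is at most $2e^{-cL}$.

Summing over $i$, with probability at least $0.9$ all these events hold for
$i\le e^{cL}$, with a smaller $c$. The $f_i$ then increase strictly, so
$m_k\ge0.8$ for all $k\le e^{cL}$. For those layers
$\langle m_k\rangle\ge0.72-0.1>1/2$. $\square$

\medskip
Thus, for $d\ge3$, $L^{1-d}\ln l_D\to0$ as $L\to\infty$ at every temperature,
so the MEM has no barrier proportional to the area of an interface. For $d=2$
and $L\le L_T$, the width and the inverse temperature enter $\ln l_D$ as a
sum, whereas they enter $\ln t_{erg}$ as a product.

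\section{Study of the MEM in the thermodynamic limit: Disorder and long-lived
order}

We now turn to estimates that are uniform in the width, beginning with high
temperatures. Below, $|x-y|$ denotes lattice distance.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $T\ge10(d+1)$ and
$\vartheta=1-1/q$. For all $L$ and all $x,y$ in layer $k$,}
\begin{equation}
|\langle S_x\rangle|\le\vartheta^{k-1},\qquad
|\langle S_xS_y\rangle|\le\vartheta^{|x-y|-1}+\vartheta^{k-1}.\label{high}
\end{equation}
\emph{In particular $l_D\le C$ and
$\limsup_{k\to\infty}L^d\langle m_k^2\rangle\le C$.}

\medskip\noindent\emph{Proof.} We use a kinetic version of the
Fortuin--Kasteleyn representation \cite{es}. Put $b=a^2-1$, and attach an
independent fair sign to every site. A perimeter site $z$ with $g$ occupied
neighbors undergoes two kinds of trials. At rate $2a^{-g}$ a \emph{free} trial
fills $z$ with its own sign. For each nonempty set $A$ of occupied neighbors,
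at rate $a^{-g}b^{|A|}$ a trial \emph{opens} the bonds from $z$ to $A$. If the
spins in $A$ agree, $z$ takes their value; otherwise it stays empty. If $g_s$
neighbors have spin $s$, this spin is deposited at rate
$a^{-g}(1+b)^{g_s}=a^{sh_z}$, in agreement with Eq.~(\ref{rate}).

Suppose that the final open component of $x$ is a given finite set $W$ that
avoids the seed. For each trial, $A\cup\{z\}$ lies wholly inside or wholly
outside $W$. By induction on the trials, reversing the signs attached to $W$
reverses the spins of $W$ and changes nothing else. This operation preserves
probabilities. So the event contributes nothing to $\langle S_x\rangle$, nor
to $\langle S_xS_y\rangle$ when $y\notin W$.

Now fix a self-avoiding path of $r$ bonds. Give a bond weight $1$ if it is
open, $0$ if it is closed with both ends occupied, and $1/q$ otherwise. Let
$M$ be the product of the weights along the path. Suppose that a perimeter
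site is joined to occupied sites by $j\le2$ closed bonds of the path. If
$j=0$, its trials leave $M$ unchanged. Otherwise a free trial sends $M$ to
zero, and a trial opening $i$ of these bonds multiplies $M$ by at most $q^i$.
The site contributes to the drift of $M$ at most
\[
Ma^{-g}\left[(1+qb)^j(1+b)^{g-j}-(1+b)^g-2\right]
\le Ma^{-g}\,(v^3-v-2),
\]
where $v=(1+b)^q=e^{2q/T}\le e^{2/5}$. As $v^3-v<2$, $M$ is a supermartingale.
The path is therefore open with probability at most $q^{-r}$. There are at
most $q(q-1)^{r-1}$ such paths from $x$, so the open component of $x$ reaches
distance $r$ with probability at most $\vartheta^{r-1}$. This proves
Eq.~(\ref{high}), and summing over $y$ gives the bound on
$\langle m_k^2\rangle$. $\square$

\medskip
At low temperatures, the argument of Section 3 relied on whole layers being
free of down spins, which cannot be expected in very wide films. We replace it
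by a local argument that assumes nothing about the shape of the front.

\medskip\noindent\textbf{Theorem 3.} \emph{For $T\le T_0$ and all $L\ge L_T$,}
\begin{equation}
\langle m_k\rangle\ge1-2e^{-1/T}\quad\text{for all }k\le k_0,\qquad
k_0=\begin{cases}\lceil\exp(c/T^2)\rceil,&d=1,\\
\lceil\exp(e^{c/T})\rceil,&d\ge2.\end{cases}\label{wide}
\end{equation}
\emph{In particular $l_D>k_0$.}

\medskip\noindent\emph{Proof.} Extend the seed to a half-space of up spins,
which does not affect the growth. Put $w=\lfloor a^{1/(8D)}\rfloor$,
$\lambda=w^2$, and
\[
\begin{array}{lll}
n=\lfloor\eta/T\rfloor,&\tau_0=1/a&\quad(d=1),\\[2pt]
n=\lfloor w^{1/(2D)}\rfloor,&\tau_0=1/(aw)&\quad(d\ge2).
\end{array}
\]
Further, put $R=10n\lambda$ and $\tau=C_1n\tau_0$. The constant $C_1$ is fixed
in Step 2, and the small constant $\eta$ afterwards in Step 3. For small $T$
we have $R\le a^{1/(3D)}\ll L$, $\tau\le1$, and $2(3\lambda)^D/a^2\le\tau_0$.

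Let $Q(x,r)=x+(-r,r]^D$. A set is \emph{clean} if it neither contains nor
touches a down spin. A set that is clean at some time was clean at all earlier
times.

\medskip\noindent\emph{Step 1: growth in clean regions.} We state two rules
and bound the probability that an instance of either one fails.

\emph{(a)} Let $Y$ be a cube of side $3\lambda$. Start at the first time it
contains a connected up set with a projection of at least $\lambda$ points.
After a time $\tau_0$, either $Y$ is not clean or it contains a straight
segment of $\lambda$ up spins.

Indeed, repeatedly adding to a connected set the sites that have two neighbors
in it produces its bounding box \cite{al}. While $Y$ is clean, that box
therefore has a fast site until it is entirely up. Apply Eq.~(\ref{gam}) with
$N=(3\lambda)^D$ and $r=a^2$.

\emph{(b)} Let $X\subset X'$ be boxes with sides at most $3\lambda$, where
$X'$ prolongs $X$ in one direction by $j$ slices of $A$ sites each. Suppose
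that
\begin{equation}
\max(j,w)\le3a\tau_0A.\label{adm}
\end{equation}
Start at the first time $X$ is entirely up. After a time $7\tau_0$, either
$X'$ is not clean or it is entirely up.

Indeed, while $X'$ is clean, its first incomplete slice either is empty, and
is then entered at rate at least $aA$, or contains a fast site. Apply
Eq.~(\ref{gam}) with $N=\max(j,w)$ and with $N=(3\lambda)^D$. The two
situations last at most $6\tau_0$ and $\tau_0$, respectively.

Each instance of (a) or (b) thus fails with probability at most $2(2/e)^w$. In
Steps 2 and 4 we assume that no relevant instance fails.

\medskip\noindent\emph{Step 2: the front encloses small clusters.} Call $x$
\emph{quiet} at a given time if fewer than $n$ clusters meet $Q(x,4R)$ and
each has size at most $\lambda/2$. Let $v_x$ be the first time $Q(x,R)$
contains a spin. We claim that, if $x$ is quiet at time $v_x+\tau$, then:

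\emph{(i)} $v_y\le v_x+\tau$ whenever $\|y-x\|_\infty\le R$;

\emph{(ii)} any cluster that ever contains $x$ lies in $Q(x,R)$;

\emph{(iii)} if $Q(x,4R)$ has no down spin at time $v_x+\tau$, then $x$ is up
at that time.

Cut $Q(x,3R)$ along each axis into $60n$ slabs of thickness $\lambda$. Their
intersections are blocks of side $\lambda$. Call a slab good if it is clean at
time $v_x+\tau$. A cluster spoils at most two slabs per axis. Hence any $10n$
consecutive slabs include three consecutive good ones.

At time $v_x$ an infinite occupied path starts in $Q(x,R)$. Before it first
leaves $Q(x,2R)$, it crosses $10n$ consecutive slabs of some axis. It thus
visits a block in the middle one of three consecutive good slabs. The cube $Y$
of side $3\lambda$ centered on this block is clean. The path eventually leaves
$Y$, so rule (a) produces an up segment of $\lambda$ sites in $Y$.

For $d=1$, prolong the segment sideways by $\lambda$ slices. For $d\ge2$,
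prolong it by $w$ slices along a second axis and then by $\lambda$ slices
along a third. There is room in $Y$ for these moves, and they satisfy
Eq.~(\ref{adm}). Every face of the resulting box has at least $\lambda$ sites
for $d=1$, and at least $\lambda w$ sites for $d\ge2$. So all further
prolongations within $Y$ satisfy Eq.~(\ref{adm}), and at most $2D$ of them
fill $Y$.

Rule (b) also lets an up block fill an adjacent clean block. Good slabs of
different axes intersect, so any two blocks in good slabs are joined by a
sequence of at most $180dn$ such moves. For a suitable $C_1=C_1(d)$, all good
slabs are therefore entirely up at time $v_x+\tau$.

Now $Q(y,R)$ meets a good slab, which gives (i). Along each axis both halves
of $Q(x,R)$ meet a good slab, so $x$ is either up or enclosed by up spins
within $Q(x,R)$. This gives (ii). In case (iii) all slabs are good.

\medskip\noindent\emph{Step 3: few nuclei appear while the front passes.} Let
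$u_x$ be the first time $Q(x,10R)$ contains a spin. At that time
$U_x=Q(x,9R)$ has no down spin, and we start its counter. Let $E_x$ be the
event that, by time $u_x+11\tau$, it has counted fewer than $n$ spontaneous
nuclei and fewer than $\lambda/4$ nuclei altogether. Since
$|U_x|\le Ca^{1/3}$, the rate of spontaneous nuclei times the length of this
period is at most
\begin{equation}
11\tau|U_x|/a\le a^{-3/2}.\label{spont}
\end{equation}

For $d\ge2$, Eq.~(\ref{count}) bounds the rate of the counter by $Can^d$ while
it is below $n$. Since $Can^d\cdot11\tau\le Cn^D/w\le1$, Eq.~(\ref{poi}) shows
that $E_x$ fails with probability at most $e^{-n}$.

For $d=1$, Eqs.~(\ref{poi}) and (\ref{spont}) bound the probability of $n$
spontaneous nuclei by $a^{-n}$. By Eq.~(\ref{count}), the counter $\nu$
increases at rate at most $8a(\nu+1)$. So $\nu+1$ is dominated by a linear
birth process, whose value after a time $11\tau$ is geometric with mean
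$e^{88C_1n}$. Choose $\eta$ so small that this mean is at most $w$. Then $E_x$
fails with probability at most
\[
a^{-n}+(1-1/w)^{\lambda/4}\le e^{-n/T}+e^{-w/4}.
\]

\medskip\noindent\emph{Step 4: no large cluster appears.} Put
$Z=\lceil k_0/\delta\rceil$. By Eq.~(\ref{chain}), the law of the state of one
site at time $2k_0$ changes by at most $2^{-Z}$ if a width $L>3Z$ is replaced
by $3Z$. We may therefore assume $L\le3Z$. By the same equation,
$H(2k_0)\le Z$ except with probability $(3Z)^d2^{-Z}$.

Assume this bound on $H$. Assume also $E_x$ and rules (a) and (b) for all
sites and boxes within distance $2Z$ of layer $0$. These are at most $Z^C$
conditions, and $Z\le Ca^qk_0$. If the constant $c$ in Eq.~(\ref{wide}) is
small enough, Steps 1 and 3 show that the total excluded probability is at
most $a^{-2}$. The rest of this step is deterministic.

Let $\theta$ be the smaller of $2k_0$ and the first time a cluster has size
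greater than $2R$. Up to and including time $\theta$, all clusters have size
at most $4R+1$, so those meeting $Q(x,4R)$ lie in $U_x$. By $E_x$ and Lemma 1,
\begin{equation}
x\text{ is quiet at all times }t\le\min(\theta,\,u_x+11\tau).\label{quiet}
\end{equation}
We claim that every site satisfies
\begin{equation}
\min(v_x,\theta)\le u_x+10\tau.\label{lag}
\end{equation}
A site violating this has $u_x<2k_0$ and $v_x>0$, so it lies between layers
$0$ and $Z+10R$. Among the finitely many such sites choose $x$ with the
smallest $u_x$.

Consider a site $y$ with $v_y\le u_x+9\tau$. Then $v_y+\tau<\theta$. Also
$v_y\le u_y+10\tau$: this is immediate if $u_y\ge u_x$, and follows from the
choice of $x$ if $u_y<u_x$. By Eq.~(\ref{quiet}), Step 2 applies to $y$. Now
start from a site of $Q(x,10R)$ that is occupied at time $u_x$, and move to
$x$ in ten steps of sup-norm length at most $R$. Applying (i) at each step
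gives $v_x\le u_x+10\tau$. This contradiction proves Eq.~(\ref{lag}).

Suppose that $\theta<2k_0$, and let $z$ be the site whose deposition creates
the large cluster. Then $z$ is not quiet at time $\theta$, so
$\theta>u_z+11\tau$ by Eq.~(\ref{quiet}). By Eq.~(\ref{lag}),
$v_z+\tau\le u_z+11\tau$, and Step 2 applies to $z$. But then (ii) bounds the
size of the cluster by $2R$, a contradiction. Hence $\theta=2k_0$.

\medskip\noindent\emph{Step 5: the magnetization.} Let $x$ lie in a layer
$k\le k_0$. Perimeter sites fill at rate at least $2$. By Eq.~(\ref{gam}),
applied to the column below $x$, we have $v_x\le k_0$ except with probability
$(2/e)^{k_0}$. Then Eq.~(\ref{lag}) gives
$v_x+\tau\le\min(\theta,u_x+11\tau)$. If no spontaneous nucleus has appeared
in $U_x$ by that time, no cluster meets $Q(x,4R)$, and $x$ is up by (iii).
Using Eq.~(\ref{spont}),
\[
P(S_x=-1)\le a^{-3/2}+a^{-2}+2^{-Z}+(2/e)^{k_0}\le1/a.\qquad\square
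\]

\medskip
For $d=2$, Theorems 2 and 3 prove that films of any large width are disordered
at high temperatures, and that at low temperatures they are almost saturated
over a doubly exponential length.

For $d=1$, Theorem 3 departs from the Ising picture. With Glauber dynamics the
magnetization of the Ising chain decays at rate
$1-\tanh(2/T)\simeq2e^{-4/T}$ for every $L$ \cite{gla}. In wide MEM films,
instead, $T\ln l_D\to\infty$ as $T\to0$, so no finite activation energy
describes $l_D$.

The simulations for $d=1$ indicated a transient of $10L$ to $50L$ columns
\cite{jap}, followed by a stationary regime with
$L\langle m^2\rangle\simeq e^{1.6/T}$ \cite{pre}. These two findings cannot
both extend to $T\to0$. Indeed, take $L\simeq e^{p/T}$ with any fixed $p>1.6$.
Then Eq.~(\ref{wide}) gives $L\langle m_k^2\rangle=(1-o(1))L\gg e^{1.6/T}$
over a length that exceeds every power of $L$.

\section{Conclusions}

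We have obtained rigorous results for the magnetic Eden model on strips,
without simplifying its growth rule. For $d\ge2$ and low temperatures, the
reversal length satisfies $\ln l_D\asymp L+1/T$ over an exponentially large
range of widths. For all larger widths, order persists over at least
$\exp(e^{c/T})$ layers, and for $d=1$ over at least $\exp(c/T^2)$ layers. For
$T\ge10(d+1)$, correlations decay exponentially, uniformly in $L$.

The analogy between $l_D$ and the Ising ergodic time therefore fails
quantitatively in every dimension. For $d=1$ the film remembers its seed for
longer than any Arrhenius law allows. For $d=2$ and $L\le L_T$, the cost of a
reversal per unit width stays bounded as $T\to0$. For $d\ge3$ the cost grows
at most linearly with $L$, at every temperature.

These conclusions concern the reversal kinetics and do not determine critical
exponents. The constants have not been optimized, and we do not claim that
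$T_0$ is close to the simulated temperatures. It remains open whether $l_D$
diverges as $L\to\infty$ at a fixed small $T$. Theorem 3 shows that, if it
stays finite for $d=2$, the loss of order at low temperatures occurs only
beyond a doubly exponential length.

\end{document}
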